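\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\sfh}{\mathsf{h}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Ad}{\mathrm{Ad}}
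\newcommand{\Coh}{\mathrm{Coh}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\git}{/\!\!/}
\newcommand{\oJ}{\overline{J}}
\newcommand{\ttimes}{\mathbin{\tilde\times}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[HMS for universal centralizers: a short proof]{Homological mirror symmetry for the universal centralizer of an adjoint group: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Xin Jin's theorem that, for a complex semisimple group $G$ of adjoint type, the partially wrapped Fukaya category of the universal centralizer $J_G$ is equivalent to the category of coherent sheaves on $T^\vee\git W$. The endomorphism algebra of the Kostant section is computed directly. Fiberwise inversion shows that it is commutative, and the action filtration shows that it is a polynomial ring. The only holomorphic curves that have to be counted are constant.
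\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and main result}
Let $G$ be a complex semisimple group of adjoint type and rank $n$, with maximal torus $T$, dual torus $T^\vee$ and Weyl group $W$. The centralizers of the regular elements of $\fg$ form a commutative group scheme
\[
\chi:J_G\longrightarrow\fc=\ft\git W,
\]
called the \emph{universal centralizer}. Its total space is an exact symplectic manifold, and $\chi$ is a Lagrangian fibration. The identity section $\Sigma$, or \emph{Kostant section}, is Lagrangian too. After a boundary is added, $J_G$ becomes a Liouville sector in the sense of Ganatra--Pardon--Shende \cite{GPS1}. We write $\cW(J_G)$ for the category of twisted complexes over its $\bZ$-graded wrapped Fukaya category with complex coefficients, and $\Coh$ for the bounded dg derived category of coherent sheaves.

\begin{thm}[Jin \cite{Jin1,Jin2}]\label{thm:main}
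The Kostant section generates $\cW(J_G)$, and its endomorphism algebra is isomorphic to $\bC[T^\vee\git W]$, placed in degree zero. Hence there is an equivalence
\[
\cW(J_G)\simeq\Coh(T^\vee\git W)
\]
taking $\Sigma$ to the structure sheaf.
\end{thm}

This paper gives a new proof, which also includes the construction of the sector. No result of \cite{Jin1,Jin2} is assumed. We use classical Lie theory and the general theory of wrapped Fukaya categories \cite{GPS1,GPS2}, as does the original proof.

\subsection{The case $G=PGL_2$ and the idea of the proof}
For $G=PGL_2$ the base $\fc$ is a complex line with coordinate $\zeta^2$. After normalizing $\zeta$, the periods of $\chi$ are the differentials of the functions $j\Re\zeta$, $j\in\bZ$. Let $\Sigma_h$ be the image of $\Sigma$ under the Hamiltonian flow of a function $h$ on $\fc$. It meets $\Sigma$ at the critical points of the functions $h-j\Re\zeta$. A suitable $h$, growing slightly faster than $m|\zeta|$, gives one intersection point $x_j$ of degree zero for each $j=0,\dots,m$. Now take $m=1$. The sections $\Sigma,\Sigma_h,\Sigma_{2h},\dots$ all pass through $x_1$, and the constant triangles at this point give
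\[
x_1^{\,j}=\pm x_j+(\text{terms of lower action}).
\]
This is the reason why $\cA=HW^*(\Sigma,\Sigma)$ is $\bC[x_1]$.

In general $\bC[T^\vee\git W]$ is a polynomial ring in $n$ variables, and we show that $\cA$ is one too. There are three steps.
\begin{enumerate}
\item Wrapping by convex functions bounds the size of $\cA$ from above by a count of dominant coweights.
\item The generators attached to the $n$ fundamental coweights can all be placed at one point of $\Sigma$. Constant triangles then show that their ordered monomials are linearly independent. By (1), the monomials span $\cA$.
\item Inversion in the fibers of $\chi$ is anti-symplectic, so it induces an anti-involution of $\cA$. This anti-involution is unipotent for the action filtration. So it is the identity, and $\cA$ is commutative.
\end{enumerate}

\subsection{Related works}
The only earlier proof that we know is the one in \cite{Jin1}, revised and extended to reductive groups in \cite{Jin2}. The theorem is an input to the work of Jin and Yun on affine Toda systems \cite{JY}. Several ideas here are Jin's: generation by $\Sigma$, wrapping by functions on $\fc$, the indexing of intersection points by dominant coweights, and the use of the matrix coefficients $b_i$ below to add a boundary of the form $F\times \ii\bR$. Jin finds the ring structure indirectly, from a subsector $T^*T\subset J_G$, an asymptotic comparison of two integrable systems, and Floer calculations with conormal bundles of compact tori. Steps (2) and (3) replace that entire part. We also need no Bruhat decomposition of $J_G$, no induction on Levi subgroups and no Weinstein structure. On the other hand, our isomorphism depends on choices, and we do not recover Jin's further description of the functor $\cW(T^*T)\to\cW(J_G)$.

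Step (3) is Gelfand's trick. Anti-symplectic involutions are used to prove commutativity of Floer products in \cite{FOOO}, and the role of fiberwise inversion in mirror symmetry is studied in \cite{CMS}. Step (2) is in the spirit of the low energy calculations of symplectic cohomology rings in \cite{Pas,GP}. The generation argument is the one of \cite[\S1.5]{GPS2}, applied to the part of the core that lies in the interior of the sector.

\subsection{Organization}
Section \ref{sec:J} collects the facts about $J_G$ that we use. Section \ref{sec:sector} constructs the sector and proves generation. Section \ref{sec:wrap} sets up the Floer theory of sections and carries out Step (1). In Section \ref{sec:HMS} we state Steps (2) and (3) as propositions and deduce the theorem. The propositions are proved in Section \ref{sec:proofs}.

\section{Definition of $J_G$, periods and matrix coefficients}\label{sec:J}

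\subsection{Definition of $J_G$}
Fix a Borel subgroup $B=TN$, with simple roots $\alpha_i$ and fundamental weights $\varpi_i$, $1\le i\le n$. Let $\Lambda=X_*(T)\subset\ft$. Since $G$ is adjoint, the monoid $\Lambda^+$ of dominant coweights is freely generated by the fundamental coweights $\lambda_1,\dots,\lambda_n$. We identify $\fg^*$ with $\fg$ by the Killing form $(\ ,\ )$. Gradients of real functions are taken with respect to $\Re(\ ,\ )$.

Let $(e,f,\sfh_0)$ be a principal $\mathfrak{sl}_2$-triple with $f=\sum f_i$, $f_i\in\fg_{-\alpha_i}$, and $\sfh_0\in\ft$. Put $\cS=f+\fg_e$. We use the following results of Kostant \cite{Ko1,Ko2}. The maps $\cS\to\fc$ and $\Ad:N\times\cS\to f+\fb$ are isomorphisms. If $\xi$ is regular with image $c\in\fc$, then $dh_c\mapsto\nabla h(\xi)$ is an isomorphism $T_c^*\fc\to\fg_\xi$; here a function $h$ on $\fc$ is viewed as an invariant function on $\fg$. Finally, $G_f=\exp\fg_f$ is a connected subgroup of the opposite unipotent group.

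Define
\[
J=J_G=\{(g,\xi)\in G\times\cS:\Ad_g\xi=\xi\},\qquad \omega=\Re d(\xi,g^{-1}dg),\qquad\Sigma=\{g=1\}.
\]
This is a slice for the action of $N\times N$ on $\{(g,\xi):\xi,\Ad_g\xi\in f+\fb\}$. Thus $J$ is a Hamiltonian reduction of $T^*G=G\times\fg$, and the flows of $N\times N$-invariant functions can be computed on $T^*G$. The flow
\begin{equation}\label{eq:Z}
(g,\xi)\mapsto(\Ad_{\gamma}g,\ e^s\Ad_{\gamma}\xi),\qquad\gamma=\exp(s\sfh_0/2),
\end{equation}
multiplies $\omega$ by $e^s$. Let $Z$ be its generator and $\vartheta=\omega(Z,\cdot)$. The flow preserves $\Sigma$, covers the scaling of $\ft$ by $e^s$, and contracts $\chi^{-1}(0)=G_f$ to the point $(1,f)$. Allowing complex $s$ shows that nothing changes if the holomorphic symplectic form is multiplied by a nonzero constant. A function $\Phi$ has \emph{weight} $d$ if $Z\Phi=d\Phi$. Hamiltonian vector fields are defined by $\omega(X_\Phi,\cdot)=-d\Phi$.

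The involution $\iota(g,\xi)=(g^{-1},\xi)$ preserves $Z$ and satisfies $\iota^*\vartheta=-\vartheta$.

\subsection{Periods}
For a smooth function $h:\fc\to\bR$, the time-one flow of $h\circ\chi$ is
\[
\phi_h(g,\xi)=(g\exp\nabla h(\xi),\ \xi).
\]
Put $\Sigma_h=\phi_h(\Sigma)$. Then $\phi_k(\Sigma_h)=\Sigma_{h+k}$ and $\iota(\Sigma_h)=\Sigma_{-h}$. The fiberwise exponential $\Exp:T^*\fc\to J$ is a local diffeomorphism that takes the graph of $dh$ to $\Sigma_h$. It pulls $\omega$ back to the canonical form, up to sign.

For $\lambda\in\Lambda$ define a real linear function on $\ft$ by
\[
\ell_\lambda(\zeta)=\Re(2\pi\ii\lambda,\zeta).
\]
Near the image of $\zeta\in\ft$ we identify $\fc$ with $\ft\git W_\zeta$, where $W_\zeta$ is the stabilizer. If $W_\zeta$ fixes $\lambda$, then $\ell_\lambda$ is a smooth function on this neighborhood.

\begin{lemma}\label{lem:periods}
Let $c\in\fc$ be the image of $\zeta$. The kernel of $\Exp$ on $T^*_c\fc$ consists of the covectors $d\ell_\lambda$ with $\lambda\in\Lambda$ fixed by $W_\zeta$. For such $\lambda$, we have $\Sigma_h=\Sigma_{h-\ell_\lambda}$ over a neighborhood of $c$.
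\end{lemma}

\begin{proof}
Let $\fl=\fg_\zeta$. A regular element over $c$ is $\xi=\zeta+e'$ with $e'$ regular nilpotent in $\fl$. Then $\fg_\xi$ is the sum of the center $\ft^{W_\zeta}$ of $\fl$ and a space of nilpotent elements. So the kernel of $\exp$ on $\fg_\xi$ is $2\pi\ii\Lambda^{W_\zeta}$. For $\lambda\in\Lambda^{W_\zeta}$, the pullback of the germ $\ell_\lambda$ to $\fl$ is $\Re(2\pi\ii\lambda,\cdot)$ near $\xi$. Since $\nabla\ell_\lambda(\xi)\in\fg_\xi\subset\fl$, we get $\nabla\ell_\lambda(\xi)=2\pi\ii\lambda$. The last assertion follows by applying the first at nearby points.
\end{proof}

\subsection{Matrix coefficients at infinity}
Let $G=KAN$ be the Iwasawa decomposition. Let $V_i$ be the representation of highest weight $\varpi_i$ of the universal cover of $G$, with a $K$-invariant Hermitian form. Choose unit highest and lowest weight vectors $v_i$ and $v_i^-$. Put
\[
b_i(g)=\langle gv_i,v_i^-\rangle,\qquad d_i=\varpi_i(\sfh_0)>0,\qquad q_i=d_i^{-1}\log|b_i|,\qquad q=\max_iq_i.
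\]
The $q_i$ are $N\times N$-invariant functions $G\to[-\infty,\infty)$. If $\dot w_0\in K$ represents the longest element of $W$, then $|b_i(\dot w_0t)|=|\varpi_i(t)|$ for $t\in T$. It follows that $g\mapsto g^{-1}$ permutes the $q_i$. On $J$ we have $Zq_i=-1$.

Part (a) of the next lemma also appears in \cite{Jin1}; compare \cite{AZ}.

\begin{lemma}\label{lem:infinity}
\textup{(a)} If $k\in G$ and $kv_i$ is an eigenvector of some $\xi\in f+\fb$, then $b_i(k)\ne0$.

\textup{(b)} Suppose that $(g_m,\xi_m)\in J$ leaves every compact set. Write $g_m=k_ma_mu_m\in KAN$, and suppose that $\xi_m\to\xi$ and $k_m\to k$. Then $q(g_m)\to\infty$. Moreover, $kv_i$ is an eigenvector of $\xi$ whenever $q(g_m)-q_i(g_m)$ is bounded.

In particular, $(\chi,e^q):J\to\fc\times[0,\infty)$ is proper.
\end{lemma}

\begin{proof}
(a) By the Bruhat decomposition of $G$, we have $kv_i=uv$ with $u\in N$ and $v$ a weight vector. Then $v$ is an eigenvector of $\Ad_u^{-1}\xi\in f+\fb$. Comparing weights gives $f_jv=0$ for all $j$. So $v$ is a lowest weight vector, and $b_i(k)=\langle v,v_i^-\rangle\ne0$.

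(b) Since $g_m$ fixes $\xi_m$,
\begin{equation}\label{eq:iwasawa}
\Ad_{k_m}^{-1}\xi_m=\Ad_{a_mu_m}\xi_m\in\sum_j\alpha_j(a_m)^{-1}f_j+\fb .
\end{equation}
The left side converges, so the numbers $\log\alpha_j(a_m)$ are bounded below. Hence so are the numbers $s_j=d_j^{-1}\log\varpi_j(a_m)$. If $a_m$ had a bounded subsequence, then $\Ad_{u_m}\xi_m$ would be bounded along it. So would $u_m$, because $N\times\cS\cong f+\fb$. This is excluded, and therefore $s=\max_j s_j\to\infty$.

Write $\alpha_i=2\varpi_i-\sum_{j\ne i}c_{ij}\varpi_j$ with $c_{ij}\ge0$. Evaluating on $\sfh_0$ gives $\sum_{j\neq i} c_{ij}d_j=2d_i-2$, so
\[
\log\alpha_i(a_m)\ge2s-2d_i(s-s_i).
\]
Suppose that $s-s_i$ is bounded along a subsequence. Then $\alpha_i(a_m)\to\infty$ along it, and \eqref{eq:iwasawa} gives $\Ad_k^{-1}\xi\in\fb+\sum_{j\ne i}\bC f_j$. So $kv_i$ is an eigenvector of $\xi$, and $q_i(k)$ is finite by (a).

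Now $q_j(g_m)=s_j+q_j(k_m)\le s_j$. Applying the last paragraph to the indices with $s_i=s$ infinitely often, we see that $s-q(g_m)$ is bounded. Thus $q(g_m)\to\infty$. If $q(g_m)-q_i(g_m)$ is bounded, then so is $s-s_i$, and the last paragraph applies to $i$.
\end{proof}

\section{A Liouville sector structure on $J_G$}\label{sec:sector}

\subsection{Sectorial compactifications}
We give $\bC$ the Liouville form $\frac12(x\,dy-y\,dx)$, where $z=x+\ii y$.

\begin{definition}
A \emph{sectorial compactification} of $J$ is a Liouville sector $\oJ$ with interior $(J,\vartheta)$, such that an open neighborhood of $\partial\oJ$ is isomorphic, together with its Liouville form, to $F\times\bC_{\Re z\le0}$ for some Liouville manifold $F$.
\end{definition}

The sectors of \cite{Jin1} are of this form by their definition. In any such $\oJ$, a forward Liouville trajectory in $J\setminus\chi^{-1}(0)$ leaves every compact subset of $J$. It cannot accumulate on $\partial\oJ$, because $|\Re z|$ increases along it. Hence
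\begin{equation}\label{eq:core}
\operatorname{Core}(\oJ)\cap J=\chi^{-1}(0),\qquad(\partial_\infty\oJ)^\circ=(J\setminus\chi^{-1}(0))/\bR .
\end{equation}

\begin{lemma}\label{lem:indep}
All sectorial compactifications of $J$ have equivalent wrapped Fukaya categories, and the equivalences preserve $\Sigma$.
\end{lemma}

\begin{proof}
By \eqref{eq:core}, the condition that a subset of $J$ be closed and cylindrical in $\oJ$ does not depend on $\oJ$. Given compactifications $\oJ$ and $\oJ'$, push their boundaries inwards by smaller and smaller amounts. This gives sectors $Y_1\subset Y_1'\subset Y_2\subset Y_2'\subset J$ containing $\Sigma$, such that $Y_1\subset Y_2\subset\oJ$ and $Y_1'\subset Y_2'\subset\oJ'$ are trivial inclusions. Trivial inclusions induce equivalences (\cite[Lemma 3.33]{GPS1}, \cite[\S1.1]{GPS2}). By the two-out-of-six property, so does $Y_1\subset Y_1'$.
\end{proof}

\subsection{Construction of a compactification}
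Here and in Section \ref{sec:wrap} we use the regularized maximum \cite[I.5.18]{Dem}
\[
M_r(s_1,\dots,s_m)=\int\max_j(s_j+ru_j)\prod_j\beta(u_j)\,du_j ,
\]
where $r>0$ and $\beta\geq 0$ is an even bump function of integral one supported in $(-\frac12,\frac12)$. It is smooth, symmetric and convex, and lies within $r$ of the maximum. Its first derivatives are nonnegative and sum to one, and its second derivatives are $O(1/r)$. A variable that is less than $\max_js_j-r$ can be omitted, and $M_r(s)=s$ in one variable.

\begin{prop}\label{prop:sector}
There is a sectorial compactification $\oJ$ to which $\iota$ extends.
\end{prop}

\begin{proof}
\emph{Step 1. Two conjugate coordinates.} On $\{q>-\infty\}$ define the smooth functions
\[
\varphi=M_r(q_1,\dots,q_n),\qquad\tau=e^{-\varphi}.
\]
The constant $r$ is chosen in Step 2. The function $\tau$ has weight one on $J^\circ=J\cap\{q>-\infty\}$, and we set $\tau=\infty$ on $J\setminus J^\circ$. Let $\nabla$ denote the gradient on $G$ in the left trivialization. On $\dot w_0T$ we have $\nabla q_i=\varpi_i/d_i$. By $N\times N$-invariance and continuity,
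\[
\kappa:=\Re(\nabla\varphi,\nabla\varphi)=\Big|\sum_i\partial_iM_r\cdot\varpi_i/d_i\Big|^2\ge\kappa_0>0,
\]
where $\kappa_0$ does not depend on $r$. Put
\[
Q=\tfrac12\Re(\xi,\xi),\qquad P=X_Q\varphi=\Re(\xi,\nabla\varphi),\qquad t=P/(\tau\kappa).
\]
The flow of $X_\tau$ on $T^*G$ is $(g,\xi)\mapsto(g,\xi+s\tau\nabla\varphi)$. So it is complete, and $X_\tau t=1$. Also $P$ has weight one and $t$ has weight zero. Therefore $F=\{\tau=1,\ t=0\}$ is a symplectic submanifold, and the commuting flows of $Z$ and $X_\tau$ give
\begin{equation}\label{eq:split}
J^\circ\cong F\times\{\tau>0\}\times\bR_t,\qquad\vartheta=\tau(\vartheta|_F+dt).
\end{equation}

\emph{Step 2. $F$ is a Liouville manifold.} Let $H$ be the pullback to $J$ of a weight one function on $\fc$ that is smooth and positive away from $0$. By Lemma \ref{lem:infinity}, $H$ is proper on $\{\tau\ge1\}$, and hence on $F$. The field $Z+X_t$ is tangent to $F$, so it is the Liouville field $Z_F$ of $\vartheta|_F$. Thus
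\[
Z_FH=H-X_Ht=H-\kappa^{-1}X_HP\quad\text{on }F.
\]
We claim that $\limsup|X_HP|/H\le C/r$ at infinity in $F$, with $C$ independent of $r$. For large $r$ this gives $\frac12H\le Z_FH\le\frac32H$ outside a compact set, which is what we need.

Take a sequence in $F$ with $H\to\infty$, and move its terms to $\{H=1\}$ by the Liouville flow. This does not change $X_HP/H$, and now $q\to\infty$. Pass to a subsequence as in Lemma \ref{lem:infinity}(b), along which the set of indices with $q_i\ge q-r$ is constant. Summing over these indices only, we have
\begin{equation}\label{eq:XHP}
X_HP=\sum_i\partial_iM_r\cdot X_HX_Qq_i+\sum_{i,j}\partial_i\partial_jM_r\cdot X_Qq_i\cdot X_Hq_j .
\end{equation}
The flows of $X_Q$ and $X_H$ multiply $g=kau$ by $\exp(s\xi)$ and $\exp(s\eta)$, where $\eta=\nabla H(\xi)$. These elements commute with $g$ and with each other. Put $e_i(Y)=\langle Ykv_i,v_i^-\rangle/b_i(k)$ for an operator $Y$ on $V_i$. Then
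\[
d_iX_Qq_i=\Re e_i(\xi),\quad d_iX_Hq_i=\Re e_i(\eta),\quad d_iX_HX_Qq_i=\Re\big(e_i(\eta\xi)-e_i(\eta)e_i(\xi)\big).
\]
In the limit $kv_i$ is an eigenvector of $\xi$, so the third expression tends to zero. The pairs $(k,\xi)\in K\times\cS$ with this property and with $H(\xi)=1$ form a compact set. On it $b_i(k)\ne0$ by Lemma \ref{lem:infinity}(a). So the limits of the first two expressions are bounded independently of $r$. The claim now follows from \eqref{eq:XHP}.

\emph{Step 3. The boundary.} Composing \eqref{eq:split} with the time $-\log\tau$ flow of $Z_F$ turns $\vartheta$ into $\vartheta|_F+\tau\,dt$. The coordinate $z=-\sqrt\tau\,(2+\ii t)$ then identifies $J^\circ$ with $F\times\bC_{\Re z<0}$, with its product Liouville form. Let
\[
\oJ=J\cup_{J^\circ}(F\times\bC_{\Re z\le0}).
\]
This is Hausdorff because $\tau:\oJ\to[0,\infty]$ is continuous. The field $Z$ is complete and tangent to the boundary.

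To see that $\oJ$ is cylindrical at infinity, choose a proper function $E\geq0$ on $F\times\bC_{\Re z\le0}$ with $ZE>0$ outside a compact set. Since $H$ is proper on $\{\tau\ge1\}$, there is a nondecreasing proper function $\psi$, constant near $0$ and with $\psi'>0$ near infinity, such that $\psi(H)\ge E$ on $\{1\le\tau\le2\}$. Let $\rho(\tau)$ increase from $0$ to $1$ on $[1,2]$. Then $\Psi=(1-\rho)E+\rho\,\psi(H)$ is proper on $\oJ$, and
\[
Z\Psi=(1-\rho)ZE+\rho\,\psi'(H)H+\tau\rho'\cdot(\psi(H)-E)>0
\]
outside a compact set. So $\oJ$ is a Liouville manifold with boundary. Up to sign, $\Im z$ is a defining function in the sense of \cite[Definition 2.4]{GPS1}, so $\oJ$ is a sector.

Finally, $\iota$ preserves $\tau$ and $Q$ and reverses $\omega$. Hence it reverses $t$, and it acts on $F\times\bC_{\Re z<0}$ as $\iota|_F$ times complex conjugation. So it extends to $\oJ$.
\end{proof}

From now on $\cW(J_G)$ is the category of this sector, which is justified by Lemma \ref{lem:indep}. We grade it by the Lagrangian distribution $\ker d\chi$. This agrees with the hyperk\"ahler grading used in \cite{Jin1}, because complex Lagrangian subspaces have constant phase for the latter.

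\subsection{Generation}
Let $\widehat J=\oJ\cup(F\times\bC)$, with the stop $\ff=\operatorname{Core}(F)\times\{+\infty\}$. The \emph{relative core} of a stopped Liouville manifold is the union of its core and the trajectories that tend to the stop. We use three results of \cite{GPS2}.
\begin{itemize}
\item The functor $\cW(\oJ)\to\cW(\widehat J,\ff)$ is an equivalence \cite[\S1.1]{GPS2}.
\item For stopped Liouville manifolds there is a fully faithful K\"unneth functor $\cW(X,\ff)\otimes\cW(X',\ff')\to\cW((X,\ff)\times(X',\ff'))$. The relative core of the target is the product of the relative cores. The functor sends $(L,L')$ to a small cylindrical perturbation $L\ttimes L'$ of $L\times L'$, and no perturbation is needed if both Liouville forms vanish on the Lagrangians \cite[Theorem 1.5]{GPS2}.
\item If an isotopy from $L$ to $L^w$ crosses the stop once, positively and transversally at a smooth Legendrian point, then there is an exact triangle $L^w\to L\to D$, where $D$ is the linking disc at that point \cite[Theorem 1.10]{GPS2}. Up to shift, $D$ depends only on the component of the smooth Legendrian locus.
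\end{itemize}

\begin{prop}\label{prop:gen}
$\Sigma$ generates $\cW(J_G)$.
\end{prop}

\begin{proof}
Give $\bC$ the stop $\ff'=\{e^{\pm\pi\ii/4}\infty\}$. In $\cW(\bC,\ff')$ the line $\bR$ has endomorphism algebra $\bC$, and the line $\ii\bR$ is zero. So $L\mapsto L\ttimes\bR$ is fully faithful, and $L\ttimes\ii\bR$ is zero. By \eqref{eq:core}, the part of the product stop that lies at infinity in $J\times\bC$ is $\chi^{-1}(0)\times\ff'$. This is a smooth Legendrian with two components. Let $D_\pm$ be their linking discs.

Let $L\subset J$ be an object. Rotating $\bC$ by $\pi/2$ gives an isotopy from $L\ttimes\bR$ to a zero object, which stays inside $J\times\bC$. After a generic perturbation it meets the stop in finitely many transverse crossings. Hence $L\ttimes\bR$ is an iterated cone of shifts of $D_\pm$.

Now take $L=\Sigma$, which meets $\chi^{-1}(0)$ transversally in one point. The rotation of $\Sigma\times\bR$ by $\pm\pi/2$ crosses the stop exactly once, transversally, in the component with the same sign. So $D_+$ and $D_-$ are both shifts of $\Sigma\times\bR$. The proposition follows by full faithfulness.
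\end{proof}

\section{Wrapping Hamiltonians and Floer cochains}\label{sec:wrap}

\subsection{Floer cohomology of sections}
A smooth function $h$ on $\fc$ is \emph{admissible} if, outside a compact set, it is a constant plus a function $h^\infty$ of weight one. We call $h^\infty$ the \emph{slope} of $h$. Inequalities between functions of weight one are always meant away from $0$. We say that $h$ is \emph{positive} if $h^\infty>0$, and \emph{nondegenerate} if $\Sigma_h$ is transverse to $\Sigma$.

For admissible $h$, the section $\Sigma_h$ is a cylindrical Lagrangian in $\oJ$. It is graded because it is transverse to $\ker d\chi$, and we give it the pullback of a fixed spin structure on $\fc$. If $h$ is nondegenerate, then $\Sigma_h\cap\Sigma$ is finite, since near infinity it is a union of rays. Put
\[
CF(h)=CF^*(\Sigma_h,\Sigma),\qquad HF(h)=HF^*(\Sigma_h,\Sigma),\qquad\cA=HW^*(\Sigma,\Sigma).
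\]
By Lemma \ref{lem:periods}, the generators of $CF(h)$ are the points $c\in\fc$ at which some $h-\ell_\lambda$ is critical. The degree of $c$ is the Morse index of $h-\ell_\lambda$. The form $\vartheta|_{\Sigma_h}$ has the primitive $a_h=Zh-h$, and so the \emph{action} of $c$ is
\[
a_h(c)=\ell_\lambda(c)-h(c).
\]
Note that $a_{h+k}=a_h+a_k$.

The definitions of \cite[\S\S3.2--3.4]{GPS1} give the following structure. All functions in this list are positive and nondegenerate.
\begin{itemize}
\item There is a product $HF(h)\otimes HF(k)\to HF(h+k)$. It is the triangle product of $(\phi_k)_*u\in HF^*(\Sigma_{h+k},\Sigma_k)$ and $v\in HF^*(\Sigma_k,\Sigma)$, and we write it as $uv$. To push Floer data forward by $\phi_k$, we first cut off $k\circ\chi$ outside a cylindrical neighborhood of the sections being moved.
\item There are continuation elements $c_h\in HF^0(h)$, with $c_{h+k}=c_hc_k$. For fixed $h$ and large $m$, the generators of $CF(h/m)$ are the critical points of $h$, and $c_{h/m}$ is the unit of $HF(h/m)\cong H^*(\Sigma)$.
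\item There are maps $HF(h)\to\cA$, $u\mapsto[u]$, with $[uv]=[u][v]$ and $[c_h]=1$. If $h^\infty<k^\infty$, the map from $HF(h)$ factors through $HF(k)$.
\item For fixed $k$ and $h$, we have $\cA=\varinjlim_j HF(k+jh)$, with transition maps $u\mapsto c_hu$.
\end{itemize}
The last item uses the criterion that wrapping by a complete Reeb flow on $(\partial_\infty\oJ)^\circ$ is cofinal \cite[Lemma 3.29]{GPS1}. It applies by \eqref{eq:core}, since the flow of $h^\infty\circ\chi$ is such a Reeb flow.

There are no generators of negative degree, so $HF^0(h)\subset CF^0(h)$. For $u\in HF^0(h)$, let $a(u)$ be the largest action of a generator that occurs in $u$. Say that $u$ is \emph{led by} $p\in\fc$ if $u$ is a nonzero multiple of the generator $p$ plus generators of strictly lower action.

\begin{lemma}\label{lem:action}
\textup{(a)} A change of almost complex structure acts on $CF(h)$ as the identity plus a map that strictly lowers action. So the notions just defined do not depend on this choice.

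\textup{(b)} Let $h$, $k$ and $h+k$ be positive and nondegenerate, and let $u\in HF^0(h)$ and $v\in HF^0(k)$. Then $a(uv)\le a(u)+a(v)$. If $u$ and $v$ are both led by $p$, then so is $uv$.
\end{lemma}

\begin{proof}
By Stokes' theorem, the energy of a continuation strip or of a triangle is the total action of the inputs minus the action of the output. It is positive unless the curve is constant. So it suffices to count the constant strips, and the constant triangle at $p$.

These have index zero. For the triangle, the reason is that the Hessians at $p$ for $h$ and $k$ are positive definite, so their sum is too, and all three corners have degree zero. An element of the kernel of the linearized operator is a holomorphic map to the tangent space with linear Lagrangian boundary conditions. It has zero energy by Stokes' theorem, so it vanishes. Hence the constant curves are regular. The strips contribute the identity, and the triangle contributes $\pm1$.

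Since our three Lagrangians have a common point, transversality for the other triangles may require a small Hamiltonian term in the equation, as in \cite[\S8]{Sei}. This does not affect the conclusion. The energy inequalities persist because there are only finitely many action values. By Gromov compactness and the implicit function theorem, the regular constant triangle deforms to the only solution with its asymptotics.
\end{proof}

\subsection{Convex Hamiltonians}
We identify functions on $\fc$ with $W$-invariant functions on $\ft$. The word \emph{smooth} always refers to $\fc$, and the word \emph{convex} to $\ft$. The next lemma gives functions with both properties.

\begin{lemma}\label{lem:smooth}
Let $\cL$ be a nonempty finite $W$-stable set of real linear functions on $\ft$. There are smooth convex functions $\psi_\delta$ that converge uniformly to $\max\cL$ as $\delta\to0$. If one $\ell\in\cL$ is strictly larger than the others at $\zeta$, then $\psi_\delta=\ell+\delta$ near $\zeta$ for small $\delta$.
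\end{lemma}

\begin{proof}
For each nonempty $I\subset\cL$ put $\ell_I=\delta|I|+|I|^{-1}\sum_{\ell\in I}\ell$. Let $\psi_\delta$ be the regularized maximum $M_r$ of all the $\ell_I$, with $r=\delta/(2|\cL|)$. Only smoothness needs proof. Fix $\zeta$ and let $m=\max_I\ell_I(\zeta)$. For every subset $I$, including the empty one,
\[
\Phi(I):=\delta|I|^2+\sum_{\ell\in I}(\ell(\zeta)-m)\le0 .
\]
If $I$ is not stable under $W_\zeta$, there are $\ell\in I$ and $\ell'\notin I$ with $\ell(\zeta)=\ell'(\zeta)$. Then
\[
0\ge\Phi(I\cup\{\ell'\})+\Phi(I\setminus\{\ell\})=2\Phi(I)+2\delta,
\]
so $\ell_I(\zeta)\le m-2r$, and $\ell_I$ can be omitted near $\zeta$. The remaining $\ell_I$ are $W_\zeta$-invariant affine functions, and these are smooth on $\ft\git W_\zeta$.
\end{proof}

For $\lambda\in\Lambda^+$ put $m_\lambda=\max_{w\in W}\ell_{w\lambda}$. Then $m_\lambda\ge0$ and $m_{\lambda+\mu}=m_\lambda+m_\mu$. A \emph{gauge} is a convex function $\nu$ of weight one, smooth and positive on $\fc\setminus\{0\}$, such that $\max(m_\lambda/\nu)\ne1$ for all $\lambda\in\Lambda^+$. It determines a finite set
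\[
\Lambda^+(\nu)=\{\lambda\in\Lambda^+:m_\lambda<\nu\}.
\]

Gauges approximate, uniformly on the unit sphere, every positive $W$-invariant convex function of weight one. Indeed, such a function is approximated by some $\max\cL$, and hence by the Minkowski functional of $\{\psi_\delta\le1\}$. This functional is smooth on $\fc\setminus\{0\}$, because by convexity the radial derivative of $\psi_\delta$ is positive on $\{\psi_\delta=1\}$. A generic multiple of it is a gauge.

Fix $\zeta_0\in\ft$ such that $2\pi\ii\zeta_0\in\Lambda\otimes\bR$ is strictly dominant and $\lambda\mapsto\ell_\lambda(\zeta_0)$ is injective on $\Lambda$. Let $p\in\fc$ be its image. We regard every $\ell_\lambda$ as a function near $p$ by means of $\zeta_0$.

\begin{prop}\label{prop:convex}
Let $\nu$ be a gauge and let $\lambda\in\Lambda^+(\nu)$. There is a nondegenerate admissible function $h$ of slope $\nu$ such that $CF(h)$ has exactly $|\Lambda^+(\nu)|$ generators, all of degree zero, and such that $h-\ell_\lambda$ and its differential vanish at $p$.
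\end{prop}

\begin{proof}
Apply Lemma \ref{lem:smooth} to $\{\ell_{w\lambda}:w\in W\}$. This gives a smooth convex function $\psi$, at bounded distance from $m_\lambda$, such that $\psi-\ell_\lambda$ is constant near $\zeta_0$. For a large constant $C$, the function $h'=M_1(\psi,\nu-C)$ equals $\psi$ near $0$ and near $\zeta_0$, and equals $\nu-C$ near infinity. It is smooth and convex.

For $\mu\in\Lambda$, let $C_\mu\subset\ft$ be the critical set of $h'-\ell_\mu$. This is the convex set where the function is minimal. If $\ell_\mu<\nu$, it is compact and nonempty. Otherwise $h'-\ell_\mu$ is unbounded below, by the definition of a gauge, and $C_\mu$ is empty. The sets $C_\mu$ are disjoint, and $wC_\mu=C_{w\mu}$. So the stabilizer of any point of $C_\mu$ lies in $W_\mu$, and $\ft\git W_\mu\to\fc$ embeds a neighborhood of $C_\mu/W_\mu$. By Lemma \ref{lem:periods},
\[
\Sigma_{h'}\cap\Sigma=\bigsqcup_{\mu\in\Lambda^+(\nu)}C_\mu/W_\mu .
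\]

We now shrink each piece to a point. By averaging, choose a $W_\mu$-fixed point $\zeta_\mu\in C_\mu$. Choose coordinates $z_j$ on $\ft\git W_\mu$ that are homogeneous for the scaling centered at $\zeta_\mu$, and let $\rho_\mu=\sum|z_j|^2$. Along the rays from $\zeta_\mu$, the function $h'-\ell_\mu$ is nondecreasing and $\rho_\mu$ has positive derivative. So for every $\delta>0$, the function $h'-\ell_\mu+\delta\rho_\mu$ has $\zeta_\mu$ as its only critical point, and this is a nondegenerate minimum.

The interior of $C_\lambda$ contains $\zeta_0$, so we can choose $\zeta_\lambda$ in the interior too. The function $h'-\ell_\lambda$ is constant on the connected manifold $(\operatorname{int}C_\lambda)/W_\lambda$. Composing $\rho_\lambda$ with a compactly supported diffeomorphism of this manifold, we move the critical point to $p$.

Let $\rho$ be a compactly supported function on $\fc$ that equals $\rho_\mu$ near each $C_\mu/W_\mu$, and let $h=h'+\delta\rho$. For small $\delta$, every point of $\Sigma_h\cap\Sigma$ is close to some $C_\mu/W_\mu$. There $d(h-\ell_\mu)$ is small, so it lies in the kernel of $\Exp$ only if it vanishes. Thus $h$ has the required generators. Finally, add a constant so that $h(p)=\ell_\lambda(p)$.
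\end{proof}

For each gauge $\nu$, fix such an $h$, say with $\lambda=0$, and let $\cA_\nu\subset\cA$ be the image of $HF(h)$.

\begin{cor}\label{cor:upper}
The algebra $\cA$ is concentrated in degree zero and is the union of the $\cA_\nu$. We have $\dim\cA_\nu\le|\Lambda^+(\nu)|$, and $\cA_\nu$ contains the image of $HF(k)$ for every positive nondegenerate $k$ with $k^\infty<\nu$.\qed
\end{cor}

\section{Homological mirror symmetry}\label{sec:HMS}

\subsection{The two main propositions}
Let $|\cdot|$ be the Hermitian norm on $\ft$. For $\lambda=\sum n_i\lambda_i\in\Lambda^+$ and $y_1,\dots,y_n\in\cA$, write $\|\lambda\|=\sum n_i$ and $y^\lambda=y_1^{n_1}\cdots y_n^{n_n}$.

\begin{prop}\label{prop:monomials}
For every $\epsilon>0$ there are $y_1,\dots,y_n\in\cA$ such that the monomials $y^\lambda$, $\lambda\in\Lambda^+$, are linearly independent, and such that
\[
y^\lambda\in\cA_\nu\quad\text{whenever}\quad\nu\ge m_\lambda+\epsilon(1+\|\lambda\|)\,|\cdot| .
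\]
\end{prop}

\begin{prop}\label{prop:comm}
The algebra $\cA$ is commutative.
\end{prop}

\subsection{Proof of Theorem \ref{thm:main}}
Write $y_i(\epsilon)$ for the elements given by Proposition \ref{prop:monomials}. Let $\nu$ be a gauge. If $\epsilon$ is small enough, the monomials $y(\epsilon)^\lambda$ with $\lambda\in\Lambda^+(\nu)$ all lie in $\cA_\nu$. They are independent, so by Corollary \ref{cor:upper} they form a basis of $\cA_\nu$.

Choose a gauge $\nu_0$ larger than every $m_{\lambda_i}+2|\cdot|$. Then $\cA_{\nu_0}$ contains $y_i(\epsilon)$ for all $i$ and all $\epsilon\le1$. So $\cA_{\nu_0}$ generates $\cA$. Fix $\epsilon$ small enough for $\nu_0$, and put $y_i=y_i(\epsilon)$. Then $y_1,\dots,y_n$ generate $\cA$. They commute by Proposition \ref{prop:comm}, and their monomials are independent. Hence
\[
\cA=\bC[y_1,\dots,y_n].
\]

As $G$ is adjoint, $\Lambda$ is the weight lattice of the dual root system. So $\bC[T^\vee\git W]=\bC[\Lambda]^W$ is the polynomial ring on the orbit sums of $\lambda_1,\dots,\lambda_n$ \cite[VI, \S3.4, Theorem 1]{Bou}. This gives $\cA\cong\bC[T^\vee\git W]$.

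The $A_\infty$-algebra of endomorphisms of $\Sigma$ has cohomology only in degree zero, so it is quasi-isomorphic to $\cA$. By Proposition \ref{prop:gen}, $\cW(J_G)$ is therefore the category of bounded complexes of finitely generated free $\cA$-modules. By Hilbert's syzygy theorem this is $\Coh(T^\vee\git W)$.\qed

\section{Proofs of Propositions \ref{prop:monomials} and \ref{prop:comm}}\label{sec:proofs}

\subsection{Proof of Proposition \ref{prop:monomials}}
\emph{Step 1. Choice of Hamiltonians.} Put $\lambda_0=0$. There are positive admissible functions $h_0,\dots,h_n$ with the following properties.
\begin{enumerate}
\item $h_i^\infty<m_{\lambda_i}+\epsilon|\cdot|$.
\item $h_i-\ell_{\lambda_i}$ and its differential vanish at $p$.
\item All generators of $CF(h_i)$ have degree zero, and $p$ is the only generator of $CF(h_0)$.
\item Every nontrivial rational linear combination of $h_0,\dots,h_n$ is nondegenerate.
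\end{enumerate}
Proposition \ref{prop:convex} gives (1)--(3), if we use a gauge close to $m_{\lambda_i}+\frac\epsilon2|\cdot|$ for $i\ge1$ and a very small gauge for $i=0$.

To obtain (4), choose a finite-dimensional space $\cV$ of admissible functions that vanish at $p$ together with their differentials. We require that their differentials span $T_c^*\fc$ for all $c\ne p$, and that their Hessians at $p$ span all quadratic forms. Such a space exists: use cut-off quadratic forms near $p$, functions of weight one near infinity, and compactness in between. For any admissible $h$, the function $h+v$ is nondegenerate for almost every $v\in\cV$. This follows from Sard's theorem away from $p$, and from the condition on Hessians at $p$. There are only countably many rational combinations. So a small generic perturbation of the $h_i$ by elements of $\cV$ achieves (4), and it preserves (1)--(3).

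\emph{Step 2. Continuation elements.} By (3), $p$ is the only critical point of $h_0$. Hence $h_0>0$ away from $p$. For large $m$, the unit $c_{h_0/m}$ is a nonzero multiple of $p$. By Lemma \ref{lem:action},
\begin{equation}\label{eq:c0}
c_{h_0}=(c_{h_0/m})^m\ \text{ is led by }p,\text{ and has action }0.
\end{equation}
Next let $k$ be a rational combination of the $h_i$ with $k^\infty>0$ and with $k>0$ everywhere. For large $m$, the generators of $CF(k/m)$ are the critical points $c$ of $k$, and they have action $-k(c)/m<0$. So the same lemma gives
\begin{equation}\label{eq:ck}
a(c_k)<0 .
\end{equation}

\emph{Step 3. Monomials.} By (2) and (3), the generator $p$ of $CF(h_i)$ is a cocycle $u_i$ of action zero. Define $y_i=[u_i]$ for $1\le i\le n$. For $\lambda=\sum n_i\lambda_i\in\Lambda^+$ put
\[
k_\lambda=h_0+\sum_{i\ge1} n_ih_i,\qquad u^\lambda=c_{h_0}u_1^{n_1}\cdots u_n^{n_n}\in HF^0(k_\lambda).
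\]
Then $[u^\lambda]=y^\lambda$ and $k_\lambda(p)=\ell_\lambda(\zeta_0)$. By Lemma \ref{lem:action}, $u^\lambda$ is led by $p$ and has action zero. By (1) we have $k_\lambda^\infty<m_\lambda+\epsilon(1+\|\lambda\|)|\cdot|$, which proves the assertion about $\cA_\nu$.

\emph{Step 4. Independence.} Let $y=\sum_{\mu\in S}t_\mu y^\mu$, where $S\subset\Lambda^+$ is finite and nonempty and all $t_\mu\ne0$. Let $\lambda$ be the unique element of $S$ at which $\ell_\lambda(\zeta_0)$ is largest. Put $k=k_\lambda+mh_0$ for an integer $m>0$. For $\mu\in S\setminus\{\lambda\}$, the function $k_\lambda-k_\mu$ is positive near $p$. Since $h_0$ is positive away from $p$ and has positive slope, we can choose $m$ so that each $k-k_\mu$ is positive everywhere and has positive slope. Consider
\[
u=t_\lambda\,c_{h_0}^m\,u^\lambda+\sum_{\mu\ne\lambda}t_\mu\,c_{k-k_\mu}\,u^\mu\ \in HF^0(k).
\]
Then $[u]=y$. By \eqref{eq:c0}, the first term is led by $p$ and has action zero. By \eqref{eq:ck}, the other terms have negative action. So $u$ is led by $p$. By Lemma \ref{lem:action}, so is $c_{h_0}^ju\in HF^0(k+jh_0)$ for every $j\geq0$. In particular these classes are all nonzero. Therefore $y\ne0$ in $\cA=\varinjlim_j HF(k+jh_0)$.\qed

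\subsection{Proof of Proposition \ref{prop:comm}}
Reversing the sign of the Liouville form replaces the wrapped Fukaya category by its opposite \cite[\S1.2]{GPS2}. So $\iota$ induces maps $\iota_*:HF^*(L,L')\to HF^*(\iota L',\iota L)$ that reverse products and preserve continuation elements. They are defined by composing holomorphic curves with $\iota$ and with a reflection of the domain. The involution $\iota$ preserves $\ker d\chi$ and fixes $\Sigma$ pointwise. We obtain an anti-automorphism $\sigma$ of $\cA$ with $\sigma^2=1$. It suffices to show that $\sigma=1$.

Let $h$ be the function that defines $\cA_\nu$, so that $HF(h)=CF^0(h)$. On $\cA_\nu$, the map $\sigma$ is induced by
\[
\sigma_h:HF^*(\Sigma_h,\Sigma)\xrightarrow{\ \iota_*\ }HF^*(\Sigma,\Sigma_{-h})\xrightarrow{\ (\phi_h)_*\ }HF^*(\Sigma_h,\Sigma).
\]
The map $\phi_h\iota$ exchanges $\Sigma$ and $\Sigma_h$ and covers the identity of $\fc$, so it fixes every intersection point. Thus $\sigma_h$ multiplies each generator $c$ by a sign, and then applies a change of almost complex structure.

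We claim that the sign does not depend on $c$ or on $h$. It is the action on the orientation line of $c$ (see \cite[\S11]{Sei}), so it is determined by the linear data at $c$. Let $V=T_c\fc$, and let $b:V\to V^*$ be the Hessian of the relevant function $h-\ell_\mu$. In the coordinates given by $\Exp$, the data are:
\begin{itemize}
\item the Lagrangians $V$ and $\operatorname{graph}(b)$ in $V\oplus V^*$, both graded by the polarization $V^*$, and both with the spin structure pulled back from $V$;
\item the map $(v,\eta)\mapsto(v,bv-\eta)$, which covers the identity of $V$ and of its spin structure.
\end{itemize}
Since $c$ has degree zero, $b$ is positive definite. A $b$-orthonormal spin frame of $V$ identifies these data with a single standard model. This proves the claim. Call the common sign $\varepsilon$.

By Lemma \ref{lem:action}(a), $\sigma_h-\varepsilon$ strictly lowers action, so it is nilpotent. Hence $\sigma-\varepsilon$ is locally nilpotent on $\cA$. Since $\sigma^2=1$, this forces $\sigma=\varepsilon$. Finally $\sigma$ fixes the unit, which is nonzero by Proposition \ref{prop:monomials}. So $\sigma=1$.\qed

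\end{document}
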